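\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\def\P{\mathscr{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}[2]{{}_{#1}h_{#2}}

\begin{document}

\title[A short proof of the geometric realization in type $\mathbb{A}$]{A short proof of the geometric realization of socle-projective categories for posets of type $\mathbb{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{category of diagonals, poset of type $\mathbb{A}$, socle-projective module, mesh relation.}

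\begin{abstract}
Schiffler and Serna proved that the category of finitely generated socle-projective modules over the incidence algebra of a poset of type $\mathbb{A}$ is equivalent to a category of diagonals of a polygon. Their proof depends on the classification of sincere posets of finite representation type and on the equivalence of Caldero, Chapoton and Schiffler. We give a short proof, over any field, which assumes neither result. It rests on two facts: the diagonals crossing a fixed diagonal form a grid, and a vector of a socle-projective module is determined by its images at the peaks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many categories of representations can be described by curves on a surface. The basic example is due to Caldero, Chapoton and Schiffler \cite{CCS}. They attached a category of diagonals $\C_T$ to a triangulation $T$ of a polygon and identified it with the module category of a cluster-tilted algebra. When the quiver $Q$ of $T$ is of Dynkin type $\mathbb{A}$, this is an equivalence $\Theta:\C_T\to\rep Q$.

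Schiffler and Serna \cite{SS} carried this model over to the category $\md_{sp}(k\P)$ of socle-projective modules of a poset $\P$, which had been studied by Simson \cite{Simson}. Their posets of type $\mathbb{A}$ arise from $Q$ by adding a set $F$ of alien arrows. Their main result \cite[Theorem 4.4]{SS} is an equivalence $\Omega:\C_{(T,F)}\to\md_{sp}(k\P)$, where $\C_{(T,F)}$ is the full subcategory of $\C_T$ given by the sp-diagonals. To see that $\Omega$ is dense, they determine the indecomposable modules from Simson's criterion for finite type and the lists of sincere posets of Kleiner and Kosakowska \cite[Lemmas 3.9 and 3.10]{SS}. A case analysis shows that $\Omega$ is well defined, and full faithfulness is deduced from \cite{CCS}.

Two later papers are close to our subject. Iusenko, Bravo Rios and Serna \cite{IBS} build on \cite{SS} to give a second polygon model and to study stability. Bravo Rios, Schiffler and Serna \cite{BSS} treat posets of type $\mathbb{D}$, a class disjoint from that of type $\mathbb{A}$. They combine the known punctured polygon model with the full faithfulness of restriction from $\P$ to $Q$, which they characterize by a condition on paths to the peaks. We use the same restriction principle, in Lemmas \ref{peaks} and \ref{restriction}. It is also implicit in Simson's description of socle-projective modules as peak spaces.

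In this paper, we prove the theorem of Schiffler and Serna from the definitions (Theorem \ref{omega}). The restriction principle removes the classification of sincere posets and the verification that the morphisms commute with the alien arrows. Used alone, it would leave the polygon model as an outside input. We remove that input too. The diagonals crossing a given diagonal of $T$ form a product of two chains, and a pivoting path is nonzero exactly when it stays in one of these grids. One comparison of endpoints then shows that $\Theta$ is well defined and fully faithful, and Gaussian elimination shows that it is dense. No Auslander--Reiten theory is needed. The statements about $\Theta$ are those of \cite[Section 2]{CCS}, and the grids are the familiar rectangles in an Auslander--Reiten quiver of type $\mathbb{A}$ (see \cite[Chapter 3]{book}). Our contribution is the shorter argument.

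Section \ref{prelim} fixes the notation. Section \ref{grids} deals with the grids; a reader who accepts \cite{CCS} may skip its proofs. Section \ref{posets} contains the restriction principle, and Section \ref{spdiag} the theorem. For completeness, we also prove two statements that belong to its setting and are not used in its proof: every poset of type $\mathbb{A}$ comes from a pair $(Q,F)$ (Proposition \ref{presentation}), and the pivoting sp-moves generate $\C_{(T,F)}$ (Proposition \ref{generation}). Thus no result of \cite{SS} is assumed.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a field, posets are finite and vector spaces are finite-dimensional.

\subsection{Diagonals and pivoting paths}

Let $T=\{\tau_1,\dots,\tau_n\}$ be a triangulation of a regular $(n+3)$-gon. Its quiver $Q_T$ has vertices $1,\dots,n$. There is an arrow $x\to y$ when $\tau_x$ and $\tau_y$ are sides of a triangle and the rotation from $\tau_x$ to $\tau_y$ across this triangle, about their common endpoint, is clockwise. The \emph{support} $\supp\gamma$ of a diagonal $\gamma\notin T$ is the nonempty set of those $x$ for which $\gamma$ crosses $\tau_x$.

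We write $uv$ for the segment between two vertices of the polygon, and $v^+$ for the counter-clockwise neighbor of $v$. A \emph{pivoting elementary move} with \emph{pivot} $u$ is a step $uv\to uv^+$ between diagonals not in $T$. A \emph{pivoting path} is a sequence of consecutive moves, possibly of length zero. The objects of the $k$-linear additive category $\C_T$ are the finite direct sums of diagonals not in $T$. Morphisms between diagonals are linear combinations of pivoting paths, modulo the ideal generated by the \emph{mesh relations}
\begin{equation}\label{mesh}
(uv\to u^+v\to u^+v^+)=(uv\to uv^+\to u^+v^+).
\end{equation}
Here $uv$ and $u^+v^+$ are diagonals not in $T$, and a path is read as zero if its middle term is a boundary edge or belongs to $T$.

\subsection{Socle-projective modules}

Let $(\P,\preceq)$ be a poset. Its maximal points are called \emph{peaks}. A module $M$ over the incidence algebra $k\P$ consists of vector spaces $M_x$ and linear maps $\h yx:M_x\to M_y$ for $x\preceq y$, with $\h xx=\id$ and $\h wy\,\h yx=\h wx$. Morphisms are families $(f_x)_{x\in\P}$ of linear maps commuting with the $\h yx$. The modules with projective socle form the full subcategory $\md_{sp}(k\P)$. They are characterized by the following well-known condition:
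\begin{equation}\label{sp}
\text{if } 0\neq m\in M_x,\text{ then } \h zx(m)\neq0\text{ for some peak } z\succeq x.
\end{equation}
Indeed, the simple module at $x$ is projective exactly when $x$ is a peak, and \eqref{sp} excludes simple submodules at all other points. Conversely, given $m\ne0$, choose $z\succeq x$ maximal with $\h zx(m)\neq0$. This vector spans a simple submodule, so $z$ is a peak if the socle is projective.

\section{Grids of diagonals}\label{grids}

From now on, $Q=Q_T$ is a Dynkin quiver of type $\mathbb{A}_n$, with its vertices numbered $1,\dots,n$ along the line. The triangles of $T$ then form a strip $\Delta_0,\dots,\Delta_n$ with $\tau_x=\Delta_{x-1}\cap\Delta_x$, which we picture from left to right. Going counter-clockwise around the polygon, we meet the \emph{upper} endpoint of $\tau_x$, the set $L_x$ of vertices to the left of $\tau_x$, the \emph{lower} endpoint, and the set $R_x$ of vertices to the right. The definition of $Q_T$ says that
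\begin{equation}\label{arrows}
\tau_x \text{ and } \tau_{x+1}\text{ share their }
\begin{cases}
\text{lower endpoint}&\text{if } x\to x+1,\\
\text{upper endpoint}&\text{if } x\leftarrow x+1.
\end{cases}
\end{equation}
A half-turn of the picture preserves the orientation, so left and right play symmetric roles.

Let $\ell_x$ and $r_x$ be the vertices opposite to $\tau_x$ in $\Delta_{x-1}$ and $\Delta_x$, respectively (see Figure \ref{figure}). Then $L_x=\{\ell_1,\dots,\ell_x\}$ and $R_x=\{r_x,\dots,r_n\}$. Hence the diagonals not in $T$ are the $\ell_ar_b$ with $a\le b$, and the support of $\ell_ar_b$ is the interval $[a,b]$.

We order the $\ell_x$ counter-clockwise along the arc $L_n$ and, separately, the $r_x$ counter-clockwise along the arc $R_1$. For $c>1$, the vertex $\ell_c$ is the endpoint of $\tau_{c-1}$ which is not on $\tau_c$. It precedes $L_{c-1}$ if it is the upper endpoint, and follows $L_{c-1}$ otherwise. Arguing in the same way on the right, we get from \eqref{arrows}, for $a<c$ and $b<d$,
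\begin{equation}\label{order}
\ell_a<\ell_c\iff (c-1\leftarrow c),\qquad\quad r_b<r_d\iff (b\leftarrow b+1).
\end{equation}

The diagonals crossing $\tau_x$ form the \emph{grid} $G_x=L_x\times R_x$, to which we give the product order. An elementary move inside $G_x$ raises one coordinate by one step. Thus there is a pivoting path from $\gamma$ to $\gamma'$ inside $G_x$ if and only if $\gamma\le\gamma'$.

\begin{lemma}\label{paths}
The following statements hold in $\C_T$.
\begin{itemize}
\item[(a)] Two pivoting paths from $\gamma$ to $\gamma'$ inside the same grid are equal.
\item[(b)] A pivoting path which is contained in no grid is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two monotone lattice paths with the same ends differ by flips across unit squares, and each flip is a relation \eqref{mesh}.

(b) Passing to an initial segment, we may assume that the path consists of a path $P$ contained in some grid, followed by one move $uv\to uv^+$. By symmetry, let $v$ be the right endpoint of $uv$. Take the least $x$ with $P\subseteq G_x$. Then $\ell_x$ occurs as a left endpoint in $P$, since otherwise $x>1$ and $P\subseteq G_{x-1}$. As $uv^+\notin G_x$, the vertex $v^+$ is an endpoint of $\tau_x$. Hence $\ell_xv^+$ is a side of $\Delta_{x-1}$.

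By (a), we may assume that $P$ moves the right endpoint first, so that it ends with $u_0v\to\dots\to u_sv$, where $u_0=\ell_x$ and $u_s=u$. Let $i$ be the largest index such that $u_iv^+$ is a boundary edge or lies in $T$. Then $0\le i<s$. Using \eqref{mesh}, we exchange the move of $v$ with the preceding moves until the path contains $u_iv\to u_{i+1}v\to u_{i+1}v^+$. This is zero by \eqref{mesh}.
\end{proof}

For $\gamma\notin T$, let $V^\gamma$ be the representation of $Q$ with $k$ at the vertices of $\supp\gamma$, identity maps between these, and zero elsewhere. Given $\gamma,\gamma'\notin T$, let $e=e^{\gamma,\gamma'}$ be the family of maps $V^\gamma_x\to V^{\gamma'}_x$ which is $\id_k$ on $\supp\gamma\cap\supp\gamma'$ and zero elsewhere.

\begin{lemma}\label{hom}
Every morphism $V^\gamma\to V^{\gamma'}$ is a scalar multiple of $e$. If $\gamma,\gamma'\in G_x$, then $e$ is a morphism if and only if $\gamma\le\gamma'$.
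\end{lemma}

\begin{proof}
Let $I=[a,b]$ and $J=[c,d]$ be the two supports. A morphism is given by one scalar along the interval $I\cap J$ and vanishes elsewhere. The family $e$ commutes with all arrows except those from $I\setminus J$ to $I\cap J$ and those from $I\cap J$ to $J\setminus I$. Suppose that $x\in I\cap J$. There is no such arrow at the left end of $I\cap J$ exactly when $a=c$, or $a<c$ and $c-1\leftarrow c$, or $c<a$ and $a-1\to a$. By \eqref{order}, this means $\ell_a\le\ell_c$. Likewise, the condition at the right end is $r_b\le r_d$.
\end{proof}

Put $\Theta(\gamma)=V^\gamma$. For a pivoting path $P$, put $\Theta(P)_x=\id_k$ if $P\subseteq G_x$, and $\Theta(P)_x=0$ otherwise. We note that
\begin{equation}\label{onepivot}
\Theta(P)=e^{\gamma,\gamma'}\quad\text{if all moves of $P:\gamma\to\gamma'$ have the same pivot.}
\end{equation}
Indeed, the moving endpoint runs along an arc avoiding the pivot. If both ends of this arc lie on the side of $\tau_x$ opposite to the pivot, then so does the whole arc.

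The next result is the hereditary case of the equivalence in \cite{CCS}. Density is Gabriel's theorem in type $\mathbb{A}$ \cite{Gabriel}, for which we recall a standard argument (compare \cite{CdS}).

\begin{proposition}\label{theta}
$\Theta$ defines a $k$-linear equivalence $\C_T\to\rep Q$.
\end{proposition}

\begin{proof}
The rule $\Theta$ respects composition of paths, and it sends elementary moves to morphisms by Lemma \ref{hom}. If $uv$ and $u^+v^+$ lie in $G_x$, then so do $u^+v$ and $uv^+$, and both sides of \eqref{mesh} give $\id_k$ at $x$. Otherwise both give zero. So $\Theta$ extends to a $k$-linear additive functor.

If $\gamma$ and $\gamma'$ have disjoint supports, then $\Hom(V^\gamma,V^{\gamma'})=0$, and $\Hom(\gamma,\gamma')=0$ by Lemma \ref{paths}(b). Otherwise, fix $x$ with $\gamma,\gamma'\in G_x$. A nonzero path $P:\gamma\to\gamma'$ lies in some grid, so $\Theta(P)=e$ by Lemma \ref{hom}, and hence $P\subseteq G_x$. The paths from $\gamma$ to $\gamma'$ in $G_x$ are all equal, they are sent to $e\ne0$, and they exist exactly when $\gamma\le\gamma'$. By Lemma \ref{hom}, $\Theta$ is fully faithful.

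Let $V\in\rep Q$. We show by induction on $m$ that its restriction to $[1,m]$ is a direct sum of representations $V^\gamma$. This is clear for $m=1$. Suppose it holds for some $m<n$. The summands which are nonzero at $m$ have supports $[a_i,m]$ and give a basis $w_1,\dots,w_t$ of $V_m$. Number them so that $\ell_{a_1}\le\dots\le\ell_{a_t}$. By Lemma \ref{hom}, every substitution $w_i\mapsto w_i+\sum_{j>i}\lambda_{ij}w_j$ comes from an automorphism of the restriction. By Gaussian elimination, we may therefore assume that part of the basis spans the kernel of $V_m\to V_{m+1}$ or the image of $V_{m+1}\to V_m$, according to the direction of the arrow. In the first case, complete the nonzero images of the $w_i$ to a basis of $V_{m+1}$. In the second, take a preimage of each $w_i$ in the image, together with a basis of the kernel. Either basis extends the decomposition to $[1,m+1]$.
\end{proof}

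\section{Posets of type $\mathbb{A}$ and restriction}\label{posets}

As in \cite{BSS}, let $U(x)$ be the set of sinks of $Q$ which can be reached from $x$ by a path in $Q$.

\begin{definition}[{\cite[Definition 3.5]{SS}}]\label{alien}
Let $Q^F$ be obtained from $Q$ by adding a set $F$ of new arrows. We call $F$ an \emph{alien set} if $Q^F$ is acyclic and each arrow $x\to y$ in $F$ has the following properties.
\begin{itemize}
\item[(a)] $U(x)\cap U(y)\neq\emptyset$.
\item[(b)] If $y$ is a source of $Q$, then $y\in\{1,n\}$.
\item[(c)] There is no other path from $x$ to $y$ in $Q^F$.
\end{itemize}
The poset $\P_{Q^F}$ consists of the vertices of $Q$, with $x\preceq y$ when $Q^F$ has a path from $x$ to $y$.
\end{definition}

In the next two lemmas, $F$ is an alien set and $\P=\P_{Q^F}$.

\begin{lemma}\label{peaks}
The peaks of $\P$ are the sinks of $Q$. For a peak $z$, we have $x\preceq z$ if and only if $z\in U(x)$.
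\end{lemma}

\begin{proof}
Every arrow $x\to y$ of $Q^F$ satisfies $U(y)\subseteq U(x)$. This is clear for the arrows of $Q$. For an alien arrow, $U(y)$ has only one element by (b), and this element lies in $U(x)$ by (a). In particular, an alien arrow starting at a sink of $Q$ would lie on an oriented cycle. So $Q$ and $Q^F$ have the same sinks. Finally, $x\preceq z$ gives $z\in U(z)\subseteq U(x)$, and the converse is clear.
\end{proof}

A $k\P$-module $M$ restricts to a representation $M|_Q$ of $Q$, with the same vector spaces.

\begin{lemma}\label{restriction}
Let $M,N\in\md_{sp}(k\P)$. Every morphism $f:M|_Q\to N|_Q$ is a morphism of $k\P$-modules.
\end{lemma}

\begin{proof}
We use the letter $h$ for the maps of both modules. Let $x\preceq y$, and let $z\succeq y$ be a peak. By Lemma \ref{peaks}, $\h zx$ and $\h zy$ are compositions along paths of $Q$, so they commute with $f$. Hence
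\[
\h zy\,(f_y\,\h yx-\h yx\,f_x)=f_z\,\h zx-\h zx\,f_x=0.
\]
As this holds for every such $z$, condition \eqref{sp} for $N$ gives $f_y\,\h yx=\h yx\,f_x$.
\end{proof}

We shall prove the theorem for all posets $\P_{Q^F}$. Let us check that these include the posets of type $\mathbb{A}$, as first shown in \cite[Proposition 3.8]{SS}. A \emph{peak-subposet} of $\P$ is a full subposet whose maximal points are peaks of $\P$. A connected poset is \emph{of type $\mathbb{A}$} if none of the following is a peak-subposet of it:
\begin{itemize}
\item[$\mathcal R_1$:] three incomparable points below one peak;
\item[$\mathcal R_2$:] a chain of two points below two peaks;
\item[$\mathcal R_3$:] one point below three peaks;
\item[$\mathcal R_4$:] a crown, with relations $x_i\prec z_i$ and $x_i\prec z_{i+1}$ for $i\in\mathbb Z/m\mathbb Z$, where $m\ge2$.
\end{itemize}

\begin{proposition}\label{presentation}
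Every poset $\P$ of type $\mathbb{A}$ equals $\P_{Q^F}$ for some Dynkin quiver $Q$ of type $\mathbb{A}$ and some alien set $F$.
\end{proposition}

\begin{proof}
Call a point \emph{shared} if it lies below more than one peak. Since $\mathcal R_2$ and $\mathcal R_3$ are excluded, a shared point is minimal and lies below exactly two peaks. Regard it as an edge between them. The resulting multigraph on the peaks is connected because $\P$ is. It has degrees at most two and no cycles, because $\mathcal R_1$ and $\mathcal R_4$ are excluded. So it is a line.

The points strictly below a peak $z$ contain no antichain of size three. By Dilworth's theorem \cite{Dilworth}, they split into two disjoint chains, possibly empty. A shared point is the least element of its chain. Turn each chain, followed by $z$, into an oriented path. Glued at the peaks and the shared points, these paths form a quiver $Q$ of type $\mathbb{A}$ on the set $\P$. Its sinks are the peaks, and its sources other than the end vertices are the shared points.

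Let $F$ consist of the covering relations of $\P$ which are not arrows of $Q$. Then $Q^F$ is acyclic and its paths define the order of $\P$. In Definition \ref{alien}, (a) holds since any peak above $y$ lies in $U(x)\cap U(y)$, (b) holds since shared points are minimal, and (c) holds since $y$ covers $x$.
\end{proof}

\section{The category of sp-diagonals}\label{spdiag}

Let $F$ be an alien set for $Q=Q_T$, and let $\P=\P_{Q^F}$. A \emph{fan} is the set of all diagonals of $T$ at one vertex of the polygon, provided there are at least two. These diagonals have consecutive indices, and the vertex is the lower endpoint of all of them or the upper endpoint of all of them. By \eqref{arrows}, the fans thus correspond to the maximal paths of $Q$. The \emph{peak-diagonal} of a fan is $\tau_z$, where $z$ is the sink at which the path ends. For $n=1$ we count $\{\tau_1\}$ as a fan; this convention is also needed in \cite{SS}.

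\begin{definition}[{\cite[Definition 4.1]{SS}}]\label{defsp}
A diagonal $\gamma\notin T$ is an \emph{sp-diagonal} when the following hold.
\begin{itemize}
\item[(a)] Each diagonal of $T$ crossed by $\gamma$ lies in a fan whose peak-diagonal is crossed by $\gamma$.
\item[(b)] If $x\to y$ is an alien arrow, $z\in U(x)\cap U(y)$ and $x,z\in\supp\gamma$, then $y\in\supp\gamma$.
\end{itemize}
The direct sums of sp-diagonals form the full subcategory $\C_{(T,F)}$ of $\C_T$.
\end{definition}

By Lemma \ref{peaks} and the description of the fans, (a) is equivalent to
\begin{itemize}
\item[(a$'$)] every point of $\supp\gamma$ lies below a peak that belongs to $\supp\gamma$.
\end{itemize}

For an sp-diagonal $\gamma$, put $M^\gamma_x=V^\gamma_x$. For $x\preceq y$, let $\h yx$ be $\id_k$ if $x,y\in\supp\gamma$, and zero otherwise.

\begin{lemma}\label{convex}
The support of an sp-diagonal $\gamma$ is convex in $\P$, and $M^\gamma$ is a socle-projective $k\P$-module with $M^\gamma|_Q=V^\gamma$.
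\end{lemma}

\begin{proof}
Let $x\preceq y\preceq w$ with $x,w\in S=\supp\gamma$. By (a$'$), there is a peak $z\in S$ above $w$. Consider an arrow $p\to q$ with $p\in S$ on a path from $x$ to $y$ in $Q^F$. By Lemma \ref{peaks}, $z\in U(p)\cap U(q)$. If the arrow is alien, then $q\in S$ by (b). Otherwise $q$ lies on the path from $p$ to $z$ in $Q$, and $q\in S$ because $S$ is an interval. Following the path, we obtain $y\in S$. This convexity gives $\h wy\,\h yx=\h wx$ for all $x\preceq y\preceq w$, and (a$'$) gives \eqref{sp}.
\end{proof}

\subsection{The functor $\Omega$}

A \emph{pivoting sp-move} between two distinct sp-diagonals is a pivoting path with a single pivot and with no sp-diagonal among its intermediate terms. Schiffler and Serna define their functor by
\begin{equation}\label{defomega}
\Omega(\gamma)=M^\gamma,\qquad \Omega(P)=e^{\gamma,\gamma'}\ \text{ for each pivoting sp-move } P:\gamma\to\gamma'.
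\end{equation}

\begin{theorem}[{\cite[Theorem 4.4]{SS}}]\label{omega}
The rules \eqref{defomega} extend to a $k$-linear additive functor $\Omega:\C_{(T,F)}\to\md_{sp}(k\P)$, which is an equivalence of categories.
\end{theorem}

\begin{proof}
For sp-diagonals $\gamma$ and $\gamma'$, Proposition \ref{theta} and Lemmas \ref{restriction} and \ref{convex} give a linear bijection
\[
\Hom_{\C_T}(\gamma,\gamma')\xrightarrow{\ \Theta\ }\Hom_Q(V^\gamma,V^{\gamma'})=\Hom_{k\P}(M^\gamma,M^{\gamma'}).
\]
Hence $\Omega(\gamma)=M^\gamma$ and $\Omega(P)=\Theta(P)$ define a fully faithful functor. It satisfies \eqref{defomega} by \eqref{onepivot}.

To prove density, let $M\in\md_{sp}(k\P)$ be indecomposable. By Lemma \ref{restriction}, $M$ and $M|_Q$ have the same endomorphisms, so $M|_Q$ is indecomposable. By Proposition \ref{theta}, we may assume that $M|_Q=V^\gamma$ for some $\gamma\notin T$. Then \eqref{sp} shows that $\gamma$ satisfies (a$'$). Let $x,y,z$ be as in Definition \ref{defsp}(b). The map $\h zx$ of $M$ is a composition of identities along $Q$, and it factors through $M_y$, so $y\in\supp\gamma$. Thus $\gamma$ is an sp-diagonal. By Lemma \ref{restriction}, the identity of $V^\gamma$ is an isomorphism of $k\P$-modules $M\to M^\gamma$.
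\end{proof}

\begin{example}\label{example}
We take $Q=(1\to2\to3\leftarrow4\leftarrow5\leftarrow6)$ and $F=\{5\to2\}$, as in \cite[Example 3.6]{SS}. The only peak is $3$, so (a$'$) selects the grid $G_3$, in which $\ell_3<\ell_2<\ell_1$ and $r_3<r_4<r_5<r_6$. Figure \ref{figure} shows this grid, with each diagonal named by its support. Condition (b) removes the two entries in parentheses. The other ten give the indecomposable socle-projective modules. The space of morphisms from one to another is $k$ if the grid has a path from the first to the second, and zero otherwise.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=0pt]
\draw (30:1.4)--(70:1.4)--(110:1.4)--(150:1.4)--(190:1.4)--(230:1.4)--(270:1.4)--(310:1.4)--(350:1.4)--cycle;
\draw[blue] (190:1.4)--(270:1.4)--(150:1.4);
\draw[blue,very thick] (270:1.4)--(110:1.4);
\draw[blue] (310:1.4)--(110:1.4)--(350:1.4);
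\draw[blue] (110:1.4)--(30:1.4);
\node at (-0.56,0.35) {$\tau_3$};
\node at (150:1.68) {$\ell_3$};
\node at (190:1.68) {$\ell_2$};
\node at (230:1.68) {$\ell_1$};
\node at (310:1.68) {$r_3$};
\node at (350:1.68) {$r_4$};
\node at (30:1.68) {$r_5$};
\node at (70:1.65) {$r_6$};
\end{tikzpicture}
\quad
$\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccc}
{[3,3]}&\to&{[3,4]}&\to&([3,5])&\to&([3,6])\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
{[2,3]}&\to&{[2,4]}&\to&{[2,5]}&\to&{[2,6]}\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
{[1,3]}&\to&{[1,4]}&\to&{[1,5]}&\to&{[1,6]}
\end{array}$
\caption{The triangulation and the grid $G_3$ of Example \ref{example}.}\label{figure}
\end{figure}

\subsection{Pivoting sp-moves}

We defined $\Omega$ on all morphisms at once. The definition in \cite{SS} presupposes that the pivoting sp-moves generate $\C_{(T,F)}$. This too can be seen in the grids.

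\begin{proposition}\label{generation}
Every nonzero pivoting path $P:\gamma\to\gamma'$ between sp-diagonals is equal in $\C_T$ to a composition of pivoting sp-moves. Hence \eqref{defomega} determines $\Omega$ uniquely.
\end{proposition}

\begin{proof}
The morphism $\Omega(P)$ is nonzero, so by \eqref{sp} it is nonzero at some peak $z$. Thus $P\subseteq G_z$. By Lemma \ref{paths}(a), we can route $P$ through a maximal chain of sp-diagonals from $\gamma$ to $\gamma'$ in $G_z$. So we may assume that $\gamma<\gamma'$ with no sp-diagonal strictly between them. Let $I=[a,b]$ and $J=[c,d]$ be their supports. If $a=c$ or $b=d$, then $P$ is a pivoting sp-move. Suppose that $a\neq c$ and $b\neq d$.

The diagonal $\ell_ar_d$ lies strictly between $\gamma$ and $\gamma'$. Its support agrees with $I$ on $[1,z]$ and with $J$ on $[z,n]$. No path of $Q$ continues past $z$, so $\ell_ar_d$ satisfies (a$'$), and it satisfies (b) at all sinks other than $z$. It must therefore violate (b) at $z$: there is an alien arrow $x\to y$ with $y\preceq z$, $x\in[a,d]$ and $y\notin[a,d]$. We have $x\in I\cup J$, and if $x\in I$ then $\h zx\,e_x=e_z\,\h zx\neq0$. So $x\in J$ in either case, and hence $y\in J$. Since $I\cap J\subseteq[a,d]$, we get $y\notin I$.

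Choose $m$ maximal in $\P$ subject to $y\preceq m\preceq z$ and $m\notin I$. Then $m\in J$ by convexity. As $U(y)=\{z\}$, every point above $y$ lies below $z$, so all arrows of $Q^F$ starting at $m$ end in $I$. Since $m$ is not a sink, it follows that $I\cup\{m\}$ is an interval satisfying (a$'$) and (b). By symmetry, say $m=b+1$. Then $b\leftarrow m$ in $Q$, and also $m\leftarrow m+1$ if $m<d$. By \eqref{order}, $r_b<r_m\le r_d$. So $\ell_ar_m$ is an sp-diagonal strictly between $\gamma$ and $\gamma'$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BSS}
G. Bravo Rios, R. Schiffler and R.-J. Serna, \emph{A geometric realization of socle-projective categories for posets of type $\mathbb{D}$}, preprint (2026), arXiv:2609.25174.

\bibitem{CCS}
P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1347--1364.

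\bibitem{CdS}
G. Carlsson and V. de Silva, \emph{Zigzag persistence}, Found. Comput. Math. \textbf{10} (2010), 367--405.

\bibitem{Dilworth}
R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem{Gabriel}
P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{IBS}
K. Iusenko, G. Bravo Rios and R.-J. Serna, \emph{Stability for socle-projective categories of type $\mathbb{A}$}, preprint (2025), arXiv:2501.13578.

\bibitem{book}
R. Schiffler, \emph{Quiver representations}, CMS Books in Mathematics, Springer, 2014.

\bibitem{SS}
R. Schiffler and R.-J. Serna, \emph{A geometric realization of socle-projective categories for posets of type $\mathbb{A}$}, J. Pure Appl. Algebra \textbf{224} (2020), no.~12, 106436; arXiv:1912.00427.

\bibitem{Simson}
D. Simson, \emph{Posets of finite prinjective type and a class of orders}, J. Pure Appl. Algebra \textbf{90} (1993), 77--103.

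\end{thebibliography}

\end{document}
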